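\documentclass[12pt, letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumerate,hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lem]{Remark}
\newtheorem{definition}[lem]{Definition}
\newtheorem{ex}{Example}

\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\airr}{\operatorname{a.irr}_{\Q}}
\newcommand{\gon}{\operatorname{gon}_{\Q}}
\newcommand{\rg}{\text{--}}

\title{Modular curves $X_0(N)$ with infinitely many sextic points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We classify the levels $N$ for which $X_0(N)$ has infinitely many points of degree $6$ over $\Q$. We also prove that $7$ can be the least degree in which $X_0(N)$ has infinitely many points only if the $\Q$-gonality of $X_0(N)$ is $7$. The main tool transfers an abelian variety of effective divisors from a curve to its quotient by an involution.
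\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a smooth projective geometrically integral curve over $\Q$. A morphism of degree $d$ from $C$ to $\PP^1$, or to an elliptic curve of positive rank, produces infinitely many points of degree at most $d$ on $C$. For $d=1$ the converse is Faltings' theorem. Abramovich and Harris \cite{AH} asked whether a geometric form of the converse holds for every $d$, and Debarre and Fahlaoui \cite{DF} showed that it fails for $d\geq4$. Kadets and Vogt \cite{KV} bounded the genus of the curves whose low degree points do not come from a cover. Curves below their bound have to be studied by other means.

\begin{definition}
The \emph{arithmetic degree of irrationality} $\airr C$, also called the minimum density degree, is the least $d$ for which $C$ has infinitely many closed points of degree $d$. The \emph{$\Q$-gonality} $\gon C$ is the least degree of a nonconstant function in $\Q(C)$.
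\end{definition}

We are concerned with $C=X_0(N)$. The levels with infinitely many quadratic points were found by Bars \cite{Bars}, and those with infinitely many cubic points by Jeon \cite{Jeon}. In the next two degrees the following is known.

\begin{thm}[Derickx, Orli\'c \cite{DO}; Hwang, Jeon \cite{HJ}]\label{quartic}
The levels for which $X_0(N)$ has infinitely many quartic points are
\begin{align*}
&1\rg75,\ 77\rg83,\ 85\rg89,\ 91,92,\ 94\rg96,\ 98\rg101,\ 103,104,107,111,\\
&118,119,121,123,125,128,131,\ 141\rg143,\ 145,155,159,167,191.
\end{align*}
These are also exactly the levels with $\airr X_0(N)\leq4$.
\end{thm}

\begin{thm}[Derickx, Hwang, Jeon, Orli\'c \cite{DHJO}]\label{quintic}
The only level with $\airr X_0(N)=5$ is $N=109$.
\end{thm}

In degree $6$, Derickx and Orli\'c \cite{DOp} settled the prime levels other than $193$. We settle all levels.

\begin{thm}\label{sextic}
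There are infinitely many points of degree $6$ over $\Q$ on $X_0(N)$ if and only if $N$ belongs to the set
\begin{align*}
\cS=\{&1\rg101,\ 103\rg109,\ 111\rg113,\ 115\rg119,\ 121\rg125,\ 127\rg131,\ 135,137,139,\\
&141\rg144,\ 146,147,149,151,155,158,159,\ 162\rg164,\ 166,167,169,\\
&178,179,181,185,191,196,202,215,227,236,239,243,262,269\}.
\end{align*}
This happens if and only if $X_0(N)$ has a morphism of degree $6$ over $\Q$ to $\PP^1$ or to an elliptic curve of positive rank.
\end{thm}

Thus $X_0(193)$ has finitely many sextic points. Also, $N=145$ is the only level with infinitely many quartic points and finitely many sextic points. For the arithmetic degree of irrationality we can go one degree further.

\begin{thm}\label{septic}
If $\airr X_0(N)=7$, then $\gon X_0(N)=7$. Consequently, for $N\notin\cS\cup\{145\}$, the curve $X_0(N)$ has infinitely many points of degree $7$ if and only if its $\Q$-gonality is $7$.
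\end{thm}

Curves $X_0(N)$ of gonality $7$ are the subject of a recent paper of Orli\'c \cite{O7}, whose results we do not use. The theorems above, together with the gonalities computed by Najman and Orli\'c \cite{NO}, give $\airr X_0(N)$ for every $N\leq147$. Indeed, the levels in this range outside $\cS\cup\{145\}$ all have $\Q$-gonality $8$, and we obtain the following.

\begin{cor}
We have $\airr X_0(N)=8$ for
$$N\in\{102,110,114,120,126,132,133,134,136,138,140\}.$$
\end{cor}

The difficulty in both theorems is to exclude translates of abelian varieties from the locus $W_d$ of effective divisor classes. The genus bound of \cite{KV} says nothing when $g\leq16$ for $d=6$, or when $g\leq24$ for $d=7$. It also does not apply to $X_0(145)$, where $6$ is not the least degree with infinitely many points. Our main tool is Theorem \ref{involution}. Suppose that an involution with $\nu$ fixed points acts trivially on an abelian variety $A$ that parametrizes points of degree $d$. Then either these points come from the quotient curve, or the quotient has a family of linear systems of degree $d-\nu/2$ and dimension at least $\dim A-1$, parametrized by an abelian variety isogenous to $A$. This is an analogue of the Castelnuovo--Severi inequality, which is applied to low degree points in \cite{KS,De}. The proof uses tangent spaces to $W_d$, in the spirit of \cite{AH,DF}.

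Section \ref{sec:jac} contains the results on general curves. In Section \ref{sec:ell} we treat morphisms of degree $6$ and $7$ to elliptic curves. The two directions of Theorem \ref{sextic} are proved in Sections \ref{sec:inf} and \ref{sec:fin}, and Theorem \ref{septic} is proved in Section \ref{sec:seven}.

No new machine computation is needed. Apart from the cited classifications, we use the standard formulas for genera and for fixed points of Atkin--Lehner involutions \cite{Ogg,FH}, and the ranks, signs, Fourier coefficients and modular degrees tabulated in \cite{Cr,LMFDB}.

We do not decide which levels in $\cS\cup\{145\}$ have infinitely many points of degree exactly $7$. We also do not know whether $\airr X_0(N)$ is always the degree of a morphism to $\PP^1$ or to an elliptic curve of positive rank when it is $8$ or more.

\section{Jacobians}\label{sec:jac}

\subsection{Notation and known results}

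Unless stated otherwise, varieties and morphisms are defined over $\Q$, and ``simple'' means simple over $\Q$. The curves denoted by $C$, $X$ and $Y$ are smooth, projective and geometrically integral, and have a rational point. Rational divisor classes on them are therefore represented by rational divisors. We write $J(C)$ for the Jacobian, $W_d^r(C)\subset\Pic^dC$ for the locus where $h^0>r$, and $W_d=W_d^0$. As in \cite{DO}, a curve is \emph{positive rank $d$-elliptic} if it has a morphism of degree $d$ to an elliptic curve of positive rank.

\begin{definition}
A \emph{family of degree $d$} on $C$ is a pair $(x,A)$, where $x$ is a closed point of degree $d$ with $h^0(x)=1$, and $A\subset J(C)$ is a simple abelian subvariety of positive rank with $[x]+A\subset W_d(C)$.
\end{definition}

\begin{thm}[{\cite[Theorem 4.2]{BELOV}}]\label{belov}
A curve has infinitely many points of degree $d$ if and only if it has a function of degree $d$ or a family of degree $d$.
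\end{thm}

Our two normalizations do not change the statement of \cite{BELOV}. A closed point with $h^0>1$ is the polar divisor of a function, and an abelian variety of positive rank has a simple subvariety of positive rank.

\begin{remark}\label{minimal}
Suppose that $d=\airr C<\gon C$. Then every class in $W_d(C)(\Q)$ has $h^0=1$, and all but finitely many of them are classes of closed points. So if $W_d(C)$ contains a translate, by a rational point, of a simple abelian subvariety $A$ of positive rank, then there is a family $(x,A)$ of degree $d$.
\end{remark}

\begin{thm}[{\cite[Proposition 3.3]{DF}}]\label{dfbound}
If $W_e^r(C)$ contains a translate of an abelian variety $B$ and $e\leq g(C)-1+r$, then $2\dim B+2r\leq e$.
\end{thm}

Let $E$ be an elliptic curve. The sum map $\sigma:\Sym^2E\to E$ is a $\PP^1$-bundle. Let $F$ be the numerical class of its fibres, and let $H$ be that of the curves $H_a=\{\{a,b\}:b\in E\}$. Then $H^2=H\cdot F=1$ and $F^2=0$, and the canonical class is $-2H+F$.

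We call $C$ a \emph{Debarre--Fahlaoui curve of degree $d$} if, for some $E$ of positive rank, there is a morphism $\varphi:C\to\Sym^2E$ that is birational onto a curve of class $(d+k)H-kF$ with $1\leq k\leq d$. Put $\pi=\sigma\circ\varphi$. Intersecting with $F$ and using the adjunction formula, we get
\begin{equation}\label{adjunction}
\deg\pi=d+k,\qquad g(C)\leq1+\binom d2-\binom k2.
\end{equation}
The classes of the divisors $\varphi^*H_a$ form a translate of $\pi^*E$ in $W_d(C)$.

\begin{thm}[{\cite[Theorems 1.2--1.4]{KV}}]\label{kv}
Let $d=\airr C$, and suppose that $C$ has no function of degree $d$ and is not positive rank $d$-elliptic. Then $d\geq3$, and the following hold.
\begin{enumerate}[(1)]
\item If $d=3$, then $C$ is a Debarre--Fahlaoui curve of degree $3$ and genus $4$.
\item If $d=6$ and $g(C)\geq17$, then there is a morphism $\phi:C\to Y$ with $\deg\phi\geq2$ and $\deg\phi\cdot\airr Y=6$.
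\item If $d=7$, then either $C$ is a Debarre--Fahlaoui curve of degree $7$, or $W_7(C)$ contains a translate $T$ of a nonzero abelian subvariety such that $T(\Q)$ is dense in $T$ and $h^0(2D)\geq4$ for general $D\in T$.
\end{enumerate}
\end{thm}

In (2) we must have $\deg\phi=2$. Otherwise $\airr Y\leq2$, and the first assertion, applied to $Y$, gives a morphism of degree $6$ from $C$ to $\PP^1$ or to an elliptic curve of positive rank.

\subsection{Involutions}

\begin{thm}\label{involution}
Let $(x,A)$ be a family of degree $d$ on $C$. Let $w$ be an involution of $C$ that has $\nu$ geometric fixed points and acts as the identity on $A$. Let $p:C\to Y=C/w$ be the quotient map and put $B=p_*A$. Then $B$ is isogenous to $A$, and one of the following holds.
\begin{enumerate}[(i)]
\item The degree $d$ is even and there is a family $(y,B)$ of degree $d/2$ on $Y$.
\item The locus $W_{d-\nu/2}^{\dim A-1}(Y)$ contains a translate of $B$ by a rational point.
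\end{enumerate}
\end{thm}

\begin{proof}
On $A$ we have $p^*p_*=1+w=2$. Since $p^*$ has finite kernel, $B$ is isogenous to $A$ and is the identity component of $(p^*)^{-1}(A)$.

The map $\Sym^dC\to W_d(C)$ is an isomorphism over the open set where $h^0=1$. Hence there are an open neighbourhood $U$ of $0$ in $A$ and a morphism $U\to\Sym^dC$, $a\mapsto D_a$, with $[D_a]=[x]+a$. Since $D_0=x$ is reduced, we may shrink $U$ so that every $D_a$ is reduced. Then
$$Z=\{(P,a)\in C\times U:P\in D_a\}$$
is finite and \'etale over $U$. Its fibre over $0$ is a single closed point. Therefore $Z$ is connected, and hence irreducible, over $\Q$. The same is true of $Z'=(w\times1)(Z)$.

Suppose first that $Z=Z'$, so that every $D_a$ is $w$-invariant. There are infinitely many $D_a$, so the pairs $(P,a)$ with $wP=P$ form a proper closed subset of $Z$. This subset has dimension less than $\dim A$. Thus a general $D_a$ contains no fixed point and is a pullback from $Y$. In particular $d$ is even. The morphism $p^*:\Sym^{d/2}Y\to\Sym^dC$ is a homeomorphism onto a closed subset, so $D_a=p^*D'_a$ for all $a\in U$. The divisor $y=D'_0$ is a closed point with $h^0(y)=1$, because $p^*y=x$. The classes $[D'_a-y]$ form an irreducible subset of $(p^*)^{-1}(A)$ that has dimension $\dim A$ and contains $0$. They are therefore dense in $B$, and (i) follows.

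Suppose now that $Z\neq Z'$. Then $\dim(Z\cap Z')<\dim A$, so for a general geometric point $a\in U$ the divisors $D=D_a$ and $wD$ are disjoint. The differential of the Abel--Jacobi map at $D$ is the coboundary map
$$H^0(\OO_D(D))\to H^1(C,\OO_C).$$
It is injective, and its image contains the tangent space $T_0A$. For $v\in T_0A$, let $\xi_v\in H^0(\OO_D(D))$ be the principal part with class $v$. The principal part $w^*\xi_v$ is supported on $wD$ and has class $w^*v=v$. Hence $\xi_v-w^*\xi_v$ is the principal part of a function $f_v\in H^0(\OO_C(D+wD))$. After replacing $f_v$ by $(f_v-w^*f_v)/2$ we may assume that $w^*f_v=-f_v$. As $D$ and $wD$ are disjoint, the principal part of $f_v$ along $D$ is $\xi_v$. So the anti-invariant part of $H^0(\OO_C(D+wD))$ has dimension at least $\dim A$.

Write $p_*\OO_C=\OO_Y\oplus\OO_Y(-\Lambda)$, where $\Lambda$ is a rational divisor of degree $\nu/2$. Since $D+wD=p^*p_*D$, the projection formula identifies this anti-invariant part with $H^0(\OO_Y(p_*D-\Lambda))$. Thus the class $[p_*x-\Lambda]+p_*a$ has $h^0\geq\dim A$ for general $a\in A$. By semicontinuity this holds for all $a\in A$, which is (ii).
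\end{proof}

\begin{cor}\label{invcor}
In the situation of Theorem \ref{involution}, let $d\in\{6,7\}$.
\begin{enumerate}[(a)]
\item If $g(Y)\geq4$ and $d-\nu/2\leq\min(5,g(Y))$, then $A$ is an elliptic curve.
\item If $d=\airr C$ and $\nu\geq8$, then $d=6$ and $Y$ has infinitely many cubic points.
\end{enumerate}
\end{cor}

\begin{proof}
(a) Suppose that $\dim A\geq2$. In case (i) a translate of $B$ lies in $W_3(Y)$, and in case (ii) one lies in $W^1_{d-\nu/2}(Y)$. Theorem \ref{dfbound} gives $4\leq3$ in the first case and $6\leq d-\nu/2$ in the second. Both are false.

(b) In case (ii) there are infinitely many effective rational divisors of degree $d-\nu/2$ on $Y$. Their pullbacks have degree $2d-\nu<d$, contrary to $d=\airr C$. So (i) holds, and Theorem \ref{belov} applies.
\end{proof}

\subsection{Two results in degree 7}

This subsection is needed only for Theorem \ref{septic}. The first proposition lowers the bound $g\leq24$ of \cite[Theorem 1.4(4)]. The study of the systems $|jD|$ goes back to \cite{AH}, and the use of two divisors through a common point is taken from \cite{KV}.

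\begin{prop}\label{growth}
Suppose that $\airr C=7<\gon C$ and that $C$ is not positive rank $7$-elliptic. If $g(C)\geq17$, then $C$ is a Debarre--Fahlaoui curve of degree $7$.
\end{prop}

\begin{proof}
Suppose not, and let $T$ be as in Theorem \ref{kv}(3). We identify a class with $h^0=1$ with its effective divisor. For $j\geq1$ let $T_j=\{jD:D\in T\}$, which is also the set of sums of $j$ elements of $T$. Let $h_j$ be the generic value of $h^0$ on $T_j$, and put $h_0=1$ and $\rho_j=h_j-h_{j-1}$. Then $\rho_1=0$ and $\rho_2\geq3$.

We first prove that $\rho_3\geq4$. For a divisor class $M$ and a reduced divisor $G$, let $c_M(G)=h^0(M)-h^0(M-G)$ be the number of conditions that $G$ imposes on $M$. If $D_1$ and $D_2$ are reduced divisors with common part $G$, then
\begin{equation}\label{conditions}
c_M(D_1)\geq c_M(G)+c_{M-D_2}(D_1-G).
\end{equation}
Indeed, the sections vanishing on $G$ include those vanishing on $D_2$, and $D_2$ is disjoint from $D_1-G$. Taking for $D_1,D_2$ two distinct closed points in $T$ and for $M$ a general element of $T_3$, we get $\rho_3\geq\rho_2\geq3$.

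Let $j\in\{2,3\}$. Consider the pairs $(D,M)\in T\times T_j$ with $h^0(D)=1$, $D$ reduced and $h^0(M)=h_j$. Call such a pair \emph{good} if any one, two and six points of $D$ impose at least one, two and three conditions on $M$, respectively. This is an open condition.

Good pairs exist. Take for $D$ a closed point and take $M\in T_j(\Q)$ general, so that $c_M(D)=\rho_j\geq3$. The Galois group permutes the seven geometric points of $D$ transitively, so none of them is a base point of $|M|$. Their images under $|M|$ are not all equal, so they are distinct, as $7$ is prime. If six of the images were collinear, then by transitivity any six would be. Then all seven would be collinear, contrary to $c_M(D)\geq3$. So $(D,M)$ is good.

Hence there is a dense open set $V\subset T$ such that $(D,M)$ is good whenever $D\in V$ and $M$ is general in $T_2$ or in $T_3$. Since $C$ is not positive rank $7$-elliptic, \cite[Lemma 2.2]{KV} shows that a general geometric point of $C$ lies on two distinct divisors $D_1,D_2\in V$. Their common part $G$ has degree between $1$ and $6$. For general $M\in T_3$, the left side of \eqref{conditions} is $\rho_3$. The right side is at least $1+3$ if $\deg G=1$, at least $2+2$ if $2\leq\deg G\leq5$, and at least $3+1$ if $\deg G=6$. Thus $\rho_3\geq4$.

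Now let $D\in T(\Q)$ be general. It is a closed point and $h^0(jD)=h_j$ for all $j$. Let $K$ be its residue field, let $t$ be a uniformizer at $D$, and put
$$R_j=\{(t^jf)(D):f\in H^0(\OO_C(jD))\}\subset K.$$
This is a $\Q$-subspace of dimension $\rho_j$, and $R_iR_j\subset R_{i+j}$. We use the linear Kneser theorem \cite{HLX}: for nonzero subspaces $R,R'\subset K$, the span of $RR'$ has dimension at least $\dim R+\dim R'-[K':\Q]$, where $K'$ is the subfield stabilizing that span. Here $K'$ is $\Q$ or $K$, so
$$\rho_{j+2}\geq\min(7,\rho_j+\rho_2-1)\geq\min(7,\rho_j+2)\qquad(j\geq2).$$
Hence $\rho_4\geq5$, $\rho_5\geq6$, and $\rho_j=7$ for $j\geq6$.

By Riemann--Roch, $h^1((j-1)D)-h^1(jD)=7-\rho_j$. Therefore
$$17\leq g(C)=\sum_{j\geq1}(7-\rho_j)\leq7+4+3+2+1=17.$$
Equality holds throughout, so $h^1(4D)=1$. Thus $K_C-4D$ is an effective class of degree $4$. As $D$ varies we obtain infinitely many such rational classes, contrary to $\airr C=7$.
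\end{proof}

\begin{prop}\label{doublecover}
Let $C$ be a Debarre--Fahlaoui curve of degree $7$ with $\deg\pi=8$ and $E(\Q)[2]=0$. Suppose that $\pi$ factors as $C\xrightarrow{q}Y\xrightarrow{p}E$ with $\deg p=2$. Then $g(Y)\leq4$. If $g(Y)=4$, then $q$ is a Galois cover over $\overline\Q$.
\end{prop}

\begin{proof}
Put $S=\Sym^2E$, and let $\delta:S\to E/{\pm1}\cong\PP^1$ be the map $\{a,b\}\mapsto\pm(a-b)$. The group $E[2]$ acts on $S$ by simultaneous translation, and both $\sigma$ and $\delta$ are invariant. Let $\mathcal M=\delta^*\OO(1)$. Then $\mathcal M^2=0$, $\mathcal M\cdot H=2$ and $\mathcal M\cdot F=4$. The fibres of $\delta$ are connected, so all global sections of $\mathcal M$ come from $\PP^1$.

The map $(c,\pm t)\mapsto\{c+t,c-t\}$ identifies $E\times\PP^1$ with the base change of $S$ along $[2]:E\to E$. On this product $\mathcal M$ is a pullback from $\PP^1$. So the bundle $\mathcal V=\sigma_*\mathcal M$ becomes trivial after pullback by $[2]$. Over $\overline\Q$ it is therefore a direct sum of line bundles of order dividing $2$.

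The map $(\varphi,q)$ is birational from $C$ onto a curve $\Gamma\subset S\times_EY$ of degree $4$ over $Y$. Omitting pullbacks from the notation, we can write $\OO(\Gamma)=\mathcal M\otimes\mathcal N$ for a line bundle $\mathcal N$ on $Y$. Then
$$4\deg\mathcal N=\Gamma\cdot\mathcal M=(8H-F)\cdot\mathcal M=12.$$
Hence $p_*\mathcal N$ has rank $2$ and degree $\chi(\mathcal N)=4-g(Y)$.

The equation of $\Gamma$ is a section of $\mathcal V\otimes p_*\mathcal N$, that is, a map $\theta:\mathcal V^\vee\to p_*\mathcal N$. If $\theta$ had generic rank $1$, then over the generic point of $E$ this equation would be a multiple of a quartic form with coefficients in $\Q(E)$. This is impossible, because $\varphi(C)$ has degree $8$ over $E$. So over $\overline\Q$ there are two summands $\eta,\eta'$ of $\mathcal V^\vee$ such that $\theta:\eta\oplus\eta'\to p_*\mathcal N$ is injective. Comparing degrees gives $g(Y)\leq4$.

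If $g(Y)=4$, this injection is an isomorphism. The bundle $p_*\mathcal N$ is defined over $\Q$, so the pair $\{\eta,\eta'\}$ is Galois stable by the Krull--Schmidt theorem. Since $E(\Q)[2]=0$, the three line bundles of order $2$ are conjugate. Therefore $\eta$ and $\eta'$ are trivial. The equation of $\Gamma$ then lies in $H^0(S,\mathcal M)\otimes H^0(Y,\mathcal N)$, so $\Gamma$ is stable under $E[2]$. A nonzero element of $E[2]$ fixes only two points in each fibre of $\sigma$, so it acts nontrivially on $\Gamma$. Thus the degree $4$ cover $q$ has four automorphisms.
\end{proof}

\section{\texorpdfstring{$d$}{d}-elliptic modular curves}\label{sec:ell}

The $d$-elliptic curves $X_0(N)$ have been computed for all $d\leq100$ in \cite{DJKO}. We need only targets of positive rank, and we derive the required statement from the degree pairing of \cite{DO}.

Let $\psi(N)=N\prod_{\ell\mid N}(1+1/\ell)$, and let $\omega(N)$ be the number of primes dividing $N$. For a prime $p\nmid N$, Ogg's inequality \cite{Ogg} reads
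$$\#X_0(N)(\F_{p^2})\geq L_p(N):=\frac{p-1}{12}\psi(N)+2^{\omega(N)}.$$
Reducing modulo $p$, we see that a morphism of degree $d$ to an elliptic curve forces $L_p(N)\leq d(p+1)^2$. Likewise, a function of degree at most $d$ over a quadratic field forces $L_p(N)\leq d(p^2+1)$.

For $M\mid N$ and $i\mid N/M$, let $\iota_i:X_0(N)\to X_0(M)$ be the degeneracy map $\tau\mapsto i\tau$.

\begin{prop}[{\cite{DO}, extended from $N<408$ to $N<778$ in \cite[Section 3]{DHJO}}]\label{pairing}
Let $f:X_0(M)\to E$ be the modular parametrization of a strong Weil curve of positive rank and conductor $M$, and let $M\mid N<778$. Up to translation, every nonconstant morphism from $X_0(N)$ to a curve isogenous to $E$ is the composition of a map $\sum_{i\mid N/M}x_i\,(f\circ\iota_i)$, with $x_i\in\Z$, and an isogeny. The first map has degree
$$\deg f\cdot\sum_{i,j}b_{ij}x_ix_j,$$
where $(b_{ij})$ is a symmetric integer matrix with $b_{ii}=\psi(N)/\psi(M)$. If $N/M=\ell$ is prime, then $b_{1\ell}=a_\ell(E)$.
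\end{prop}

By \cite{Cr,LMFDB}, no strong Weil curve of positive rank and conductor less than $778$ has modular degree $1$, $3$ or $7$. The conductors of those with modular degree $2$ and $6$ form the sets
\begin{align*}
\mathcal C_2&=\{37,43,53,61,65,79,83,89,101,131\},\\
\mathcal C_6&=\{92,124,163,185,196,236,243,269\}.
\end{align*}

\begin{prop}\label{elliptic}
No curve $X_0(N)$ is positive rank $7$-elliptic. If $X_0(N)$ is positive rank $6$-elliptic, then $N\in\cS$. The curve $X_0(N)$ is positive rank $6$-elliptic for every $N$ in
$$\mathcal E=\{106,130,158,163,166,178,185,196,202,236,243,262,269\}.$$
\end{prop}

\begin{proof}
Every $N\in\mathcal E$ lies in $\mathcal C_6$ or equals $2M$ with $M\in\mathcal C_2$. In the second case $\iota_1:X_0(2M)\to X_0(M)$ has degree $3$. This proves the last assertion.

Suppose that $X_0(N)$ is positive rank $d$-elliptic with $d\in\{6,7\}$. Ogg's inequality for the least prime not dividing $N$ gives $N<778$. The conductor $M$ of the target divides $N$, and $\deg f$ divides $d$ by Proposition \ref{pairing}. Hence $d=6$ and $M\in\mathcal C_2\cup\mathcal C_6$. If $N=M$, then $N\in\cS$.

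Let $N>M$. The value $\sum b_{ij}x_ix_j$ divides $6/\deg f$, so it is odd. Therefore $\psi(N)/\psi(M)$ is odd. This leaves $N=2M$ with $M$ odd, and $(N,M)=(325,65),(650,65),(729,243)$. Ogg's inequality excludes $650$ and $729$. For $N=325$ the degree form is $10x^2\pm4xy+10y^2$, whose nonzero values are at least $10$. For $N=2M$ with $M\in\mathcal C_6$ the form is $6(3x^2+2a_2xy+3y^2)$ with $|a_2|\leq2$, whose nonzero values are at least $12$. So $N=2M$ with $M\in\mathcal C_2$, and these ten levels are in $\cS$.
\end{proof}

\section{Curves \texorpdfstring{$X_0(N)$}{X0(N)} with infinitely many sextic points}\label{sec:inf}

We write $X_0^+(N)=X_0(N)/w_N$, and $X_0^*(N)$ for the quotient by all Atkin--Lehner involutions.

\begin{thm}[Najman, Orli\'c \cite{NO}]\label{gonality}
We have $\gon X_0(N)\leq6$ if and only if $N\in\cS\setminus\mathcal E$.
\end{thm}

The level $105$ is missing from the displayed list of hexagonal levels in the arXiv version of \cite{NO}. However, a function of degree $6$ on $X_0(105)$ is constructed there, from the nonhyperelliptic genus $3$ curve $X_0(105)/w_{35}$.

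\begin{prop}\label{functions}
For every $N\in\cS\setminus\mathcal E$ there is a function of degree exactly $6$ on $X_0(N)$.
\end{prop}

\begin{proof}
If the gonality divides $6$, take a power of a function of least degree. The levels of gonality $4$ or $5$ are listed in \cite[Theorems 1.2 and 1.3]{NO}. We divide them into five groups.

(1) For
\begin{align*}
N\in\{&38,42,44,51,53,55,56,60,61,62,63,65,\\
&69,72,75,79,83,89,92,94,95,101,119,131\}
\end{align*}
the curve $X_0(N)$ is a double cover of an elliptic curve over $\Q$. This curve is $X_0(36)$ for $N=72$ and an Atkin--Lehner quotient otherwise \cite{Bars}. Every elliptic curve has a function of degree $3$.

(2) For $N\in\{66,70,74,78,98\}$, the map $X_0(N)\to X_0(N/2)$ has degree $3$ and its target has $\Q$-gonality $2$.

(3) For $N=68,96,109$, the curve $X_0(N)$ is a double cover of $X_0(34)$, $X_0^+(96)$, $X_0^+(109)$, respectively. These curves are nonhyperelliptic of genus $3$ \cite{Ogg,FH}. Projecting the plane quartic from a rational cusp gives a function of degree $3$.

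(4) The following quotients of degree $2$ have genus $2$: the curves $X_0(N/2)$ for $N=52,100$, the curves $X_0(58)/w_{29}$ and $X_0(142)/w_{71}$, and the curves $X_0^+(N)$ for
$$N\in\{57,67,73,77,80,87,91,103,107,111,121,125,143,167,191\}.$$
In each case the corresponding space of cusp forms is spanned by two forms $q+a_2q^2+\cdots$ with different coefficients $a_2$. Hence the cusp $\infty$ is not a Weierstrass point of the quotient, and $3\infty$ is the polar divisor of a function on it.

(5) The levels $85$, $88$ and $104$ remain. Put $u(\tau)=\eta(2\tau)\eta(8\tau)^2/\eta(4\tau)^3$, where $\eta$ is the Dedekind eta function, and consider the following eta quotients. Cusps are named by their denominators.
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
$N$ & Function & Triple zeros & Triple poles\\
\hline
$85$ & $\eta(\tau)\eta(17\tau)/(\eta(5\tau)\eta(85\tau))$ & $1,\ 17$ & $5,\ 85$\\
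$88$ & $u(\tau)u(11\tau)$ & $8,\ 88$ & $4,\ 44$\\
$104$ & $u(13\tau)/u(\tau)$ & $4,\ 104$ & $8,\ 52$\\
\hline
\end{tabular}
\end{center}
Write such a quotient as $\prod_{m\mid N}\eta(m\tau)^{r_m}$. In each case $\sum r_m=0$, the sums $\sum mr_m$ and $\sum(N/m)r_m$ are divisible by $24$, and $\prod m^{r_m}$ is a square. By \cite{Li} the quotient is a function on $X_0(N)$ over $\Q$ with cuspidal divisor, and its order at a cusp of denominator $c$ is
$$\frac{N}{24\,c\,\gcd(c,N/c)}\sum_{m\mid N}\frac{\gcd(c,m)^2r_m}{m}.$$
This gives the zeros and poles in the table and no others. So each function has degree $6$.
\end{proof}

\begin{cor}\label{infinite}
If $N\in\cS$, then $X_0(N)$ has infinitely many sextic points.
\end{cor}

\begin{proof}
For $N\notin\mathcal E$, use Proposition \ref{functions} and Theorem \ref{belov}. For $N\in\mathcal E$, Proposition \ref{elliptic} gives infinitely many points of degree at most $6$. By Theorems \ref{quartic} and \ref{quintic}, only finitely many of them have degree less than $6$.
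\end{proof}

\section{Curves \texorpdfstring{$X_0(N)$}{X0(N)} with finitely many sextic points}\label{sec:fin}

Throughout this section $N\notin\cS$ and $X=X_0(N)$. By Theorem \ref{gonality} and Proposition \ref{elliptic}, we have $\gon X\geq7$ and $X$ is not positive rank $6$-elliptic. If $N\neq145$, then also $\airr X\geq6$ by Theorems \ref{quartic} and \ref{quintic}.

We write $\nu(w)$ for the number of fixed points of an involution $w$. In terms of class numbers, $\nu(w_N)=h(-4N)+h(-N)$ if $N\equiv3\pmod4$, and $\nu(w_N)=h(-4N)$ otherwise. An elliptic curve of positive rank and conductor $M<389$ has root number $-1$, so $w_M$ acts as the identity on the corresponding subvariety of $J_0(M)$.

The levels $N\notin\cS$ with $g(X)\leq16$ are $110$ and the thirteen levels in Table \ref{tab}. The last column says whether some elliptic curve of positive rank has conductor dividing $N$.

\begin{table}[ht]
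\centering
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$N$ & $g(X)$ & $w$ & $\nu(w)$ & $g(X/w)$ & Elliptic factor of positive rank\\
\hline
$102$ & $15$ & $w_{17}$ & $8$ & $6$ & yes\\
$133$ & $11$ & $w_{133}$ & $4$ & $5$ & no\\
$134$ & $16$ & $w_{67}$ & $6$ & $7$ & no\\
$136$ & $15$ & $w_{136}$ & $8$ & $6$ & yes\\
$145$ & $13$ & $w_{145}$ & $8$ & $5$ & yes\\
$153$ & $15$ & $w_{153}$ & $8$ & $6$ & yes\\
$157$ & $12$ & $w_{157}$ & $6$ & $5$ & no\\
$161$ & $15$ & $w_{161}$ & $16$ & $4$ & no\\
$173$ & $14$ & $w_{173}$ & $14$ & $4$ & no\\
$175$ & $15$ & $w_{175}$ & $12$ & $5$ & yes\\
$193$ & $15$ & $w_{193}$ & $4$ & $7$ & no\\
$197$ & $16$ & $w_{197}$ & $10$ & $6$ & yes\\
$199$ & $16$ & $w_{199}$ & $18$ & $4$ & no\\
\hline
\end{tabular}
\vspace{3mm}
\caption{The levels $N\notin\cS$, $N\neq110$, of genus at most $16$}
\label{tab}
\end{table}

\begin{prop}\label{smallgenus}
Suppose that $g(X)\leq16$ and that $(x,A)$ is a family of degree $6$ or $7$ on $X$. Then $N$ appears in Table \ref{tab} and $A$ is an elliptic curve. Moreover, the involution $w$ in the table acts as the identity on $A$ and has $\nu(w)\geq8$.
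\end{prop}

\begin{proof}
The variety $A$ is isogenous to the abelian variety of a newform $f$ of level dividing $N$. It has positive rank, so $L(f,1)=0$ by Kolyvagin and Logach\"ev \cite{KL}. The newforms with this property are as follows \cite{LMFDB}. For $N=110$ there are none. For $N=102$ there is only the form of the elliptic curve $X_0^*(102)$. For $N=134$ they have level $67$ and $w_{67}$-eigenvalue $+1$. For the other $N$ they have level $N$ and $w_N$-eigenvalue $+1$.

So in every case $w$ acts as the identity on $A$. Each row of the table satisfies the hypotheses of Corollary \ref{invcor}(a), so $A$ is an elliptic curve. In the rows marked ``yes'' we have $\nu(w)\geq8$.
\end{proof}

\begin{prop}\label{level145}
The curve $X_0(145)$ has finitely many sextic points.
\end{prop}

\begin{proof}
Otherwise there is a family $(x,A)$ of degree $6$, and $A$ is an elliptic curve by Proposition \ref{smallgenus}. The only elliptic factor of $J_0(145)$ is $X_0^*(145)$, so every Atkin--Lehner involution acts as the identity on $A$.

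We apply Theorem \ref{involution} to $w_{29}$, which has $12$ fixed points. Case (ii) is impossible because $W_0$ is a point. So the genus $4$ curve $Y=X/w_{29}$ has a family $(y,B)$ of degree $3$. The involution of $Y$ with quotient $X_0^*(145)$ has $6$ fixed points and acts as the identity on $B$. We apply Theorem \ref{involution} once more. Case (ii) fails for the same reason, and case (i) fails because $3$ is odd.
\end{proof}

We next show that sextic points cannot be pulled back from a quotient of degree $2$. Cubic points on the particular quotients $X_0^+(N)$ were studied by Bars and Dalal \cite{BD}. We need to allow every involution over $\Q$.

\begin{lem}\label{aut}
If $8\nmid N$, then every involution of $X$ is conjugate in $\operatorname{Aut}_\Q(X)$ to an Atkin--Lehner involution.
\end{lem}

\begin{proof}
Since $g(X)\geq2$ and $N\neq37,63,108$, all automorphisms of $X$ come from the normalizer of $\Gamma_0(N)$ \cite{KM,Ha}. Let $G$ be the group generated by the Atkin--Lehner involutions and, when $4\mid N$, by $\tau\mapsto\tau+\frac12$. Its elements are defined over $\Q$. The rational cusps are those whose denominator $c$ satisfies $\gcd(c,N/c)\leq2$, and $G$ permutes them transitively.

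An automorphism that fixes $\infty$ is a translation $\tau\mapsto\tau+b$. If it is defined over $\Q$, then its derivative $e^{2\pi ib}$ at $\infty$ is $\pm1$. Translation by $\frac12$ normalizes $\Gamma_0(N)$ only when $4\mid N$. Hence $\operatorname{Aut}_\Q(X)=G$, which proves the lemma for $4\nmid N$.

If $4\mid N$ and $8\nmid N$, then $G$ is the direct product of $\langle w_4,\tau\mapsto\tau+\frac12\rangle\cong S_3$ and the group of the $w_r$ with $r$ odd. All involutions in $S_3$ are conjugate to $w_4$.
\end{proof}

\begin{prop}\label{cubic}
If $N\neq145$ and $w$ is an involution of $X$, then $Y=X/w$ has finitely many cubic points.
\end{prop}

\begin{proof}
Suppose not. Then $\airr X=6$ and $\airr Y=3$. The curve $Y$ has no function of degree $3$ and is not positive rank $3$-elliptic. By Theorem \ref{kv}(1) it is a Debarre--Fahlaoui curve of degree $3$ and genus $4$. By \eqref{adjunction} it has a morphism of degree $4$ to an elliptic curve $E$ of positive rank. The conductor $M$ of $E$ divides $N$.

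Suppose that $w$ is an Atkin--Lehner involution. The quotients $X_0(N)/w_r$ of genus $4$ are listed in \cite{O1,O2}. Their levels outside $\cS\cup\{145\}$ are
$$110,\ 133,\ 161,\ 173,\ 177,\ 188,\ 199,\ 251,\ 311.$$
None is a multiple of the conductor of an elliptic curve of positive rank. This proves the proposition for Atkin--Lehner involutions.

By Lemma \ref{aut} we may now assume that $8\mid N$. The genus $4$ curve $Y$ has a function of degree at most $3$ over a quadratic field, given by a ruling of the quadric containing the canonical model or by the hyperelliptic map. Hence $L_p(N)\leq6(p^2+1)$ for all $p\nmid N$. This leaves
$$N\in\{120,136,152,160,168,176,184,192,208,216,240\}.$$
For these levels $\nu(w_N)=h(-4N)\geq8$.

Let $A$ be the pullback of $E$ to $J_0(N)$. Pulling back the divisors $\varphi^*H_a$ from $Y$ and using Remark \ref{minimal}, we get a family $(x,A)$ of degree $6$ on $X$. If $M=N$, then $w_N$ acts as the identity on $A$. By Corollary \ref{invcor}(b), $X_0^+(N)$ then has infinitely many cubic points, which we have just excluded.

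If $M<N$, then $(N,M)$ is $(176,88)$ or $(184,92)$. The degree forms of Proposition \ref{pairing} are $16x^2+16y^2$ and $12x^2+12y^2$, respectively. Neither allows a morphism $X\to E$ of degree $8$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sextic}]
For $N\in\cS$, Propositions \ref{elliptic} and \ref{functions} give a morphism of degree $6$, and Corollary \ref{infinite} gives infinitely many sextic points. For $N\notin\cS$ there is no such morphism, as noted at the start of this section.

Suppose that $N\notin\cS$ and that $X$ has infinitely many sextic points. Then $N\neq145$ by Proposition \ref{level145}, so $\airr X=6$. We claim that $X$ is a double cover of a curve with infinitely many cubic points. If $g(X)\geq17$, this follows from Theorem \ref{kv}(2) and the comment after it. If $g(X)\leq16$, then Theorem \ref{belov} gives a family of degree $6$, and the claim follows from Proposition \ref{smallgenus} and Corollary \ref{invcor}(b). The claim contradicts Proposition \ref{cubic}.
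\end{proof}

\begin{ex}
For $N=193$ the argument is short. A simple subvariety $A\subset J_0(193)$ of positive rank has dimension at least $2$, and $w_{193}$ acts on it as the identity. This involution has $4$ fixed points, and $Y=X_0^+(193)$ has genus $7$. By Theorem \ref{involution}, a family of degree $6$ would put an abelian variety of dimension at least $2$ inside $W_3(Y)$ or $W^1_4(Y)$. Theorem \ref{dfbound} allows dimension at most $1$ in both.
\end{ex}

\section{Curves \texorpdfstring{$X_0(N)$}{X0(N)} with arithmetic degree of irrationality 7}\label{sec:seven}

\begin{proof}[Proof of Theorem \ref{septic}]
The second assertion follows from the first and from Theorems \ref{quartic}, \ref{quintic}, \ref{sextic} and \ref{belov}. To prove the first, let $X=X_0(N)$ and suppose that $\airr X=7<\gon X$. Then $N\notin\cS$, and $X$ has a family of degree $7$. Proposition \ref{smallgenus} and Corollary \ref{invcor}(b) show that $g(X)\geq17$.

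By Propositions \ref{elliptic} and \ref{growth}, $X$ is a Debarre--Fahlaoui curve of degree $7$. Let $\pi:X\to E$ be the associated morphism, and let $M$ be the conductor of $E$. By \eqref{adjunction} we have $8\leq\deg\pi\leq10$ and $g(X)\leq22$, and $\deg\pi=8$ if $g(X)=22$. By Remark \ref{minimal} there is a family $(x,\pi^*E)$ of degree $7$. Corollary \ref{invcor}(b) now gives
\begin{equation}\label{few}
\nu(w)<8\quad\text{for every involution $w$ of $X$ acting as the identity on }\pi^*E.
\end{equation}
The levels $N\notin\cS$ with $17\leq g(X)\leq22$ are
\begin{align*}
&114,120,126,132,138,140,148,150,152,154,160,165,171,172,176,177,\\
&183,184,187,188,189,192,200,201,203,205,207,209,211,217,221,223,\\
&225,229,233,241,242,245,247,251,256,257,263,271,277,289,361.
\end{align*}

Suppose that $M=N$. Then $\nu(w_N)<8$ by \eqref{few}, and the class number formula for $\nu(w_N)$ leaves $N\in\{148,172,177,277\}$. There is no elliptic curve of conductor $177$. The strong Weil curves of conductors $148$ and $172$ have modular degree $12$, which exceeds $\deg\pi$. The curve of conductor $277$ has modular degree $10$, while $g(X_0(277))=22$ forces $\deg\pi=8$.

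Hence $M<N$. The possible pairs $(N,M)$ and their degree forms are given below. The forms for $148$ and $172$ are computed in \cite{DO}, and the others follow from Proposition \ref{pairing}.
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
$(N,M)$ & Degree form & Minimum\\
\hline
$(114,57)$ & $12x^2-16xy+12y^2$ & $8$\\
$(148,37)$, $(172,43)$ & $12(x^2+y^2+z^2)-16xy+4xz-16yz$ & $8$\\
$(183,61)$ & $8x^2-8xy+8y^2$ & $8$\\
$(256,128)$ & $8x^2+8y^2$ & $8$\\
$(154,77)$, $(184,92)$, $(242,121)$ & $12x^2+12y^2$ & $12$\\
$(171,57)$ & $12x^2-8xy+12y^2$ & $12$\\
$(176,88)$ & $16x^2+16y^2$ & $16$\\
\hline
\end{tabular}
\end{center}
All values of these forms are divisible by $4$. So $\deg\pi=8$, the curve $E$ is the strong Weil curve, and $N\in\{114,148,172,183,256\}$. Up to translation, $\pi$ is given by a vector on which the form takes the value $8$. We list these vectors up to sign. We are free to compose $\varphi$, and hence $\pi$, with an automorphism of $X$ over $\Q$.

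\emph{The level $114$.} The only vector is $(1,1)$. Since $\iota_i\circ w_N=w_M\circ\iota_{N/(Mi)}$, the involution $w_{114}$ acts as the identity on $\pi^*E$. It has $8$ fixed points, contrary to \eqref{few}.

\emph{The level $256$.} The vectors are $(1,0)$ and $(0,1)$, and $w_{256}$ exchanges them. So we may assume that $\pi$ factors through the double cover $\iota_1:X_0(256)\to X_0(128)$. These curves have genus $21$ and $9$, so the covering involution has $8$ fixed points, contrary to \eqref{few}.

\emph{The level $183$.} The vectors are $(1,1)$, $(1,0)$ and $(0,1)$. The first is excluded as for $114$, since $\nu(w_{183})=16$. The other two are exchanged by $w_{183}$. So we may assume that $\pi$ factors as $X\xrightarrow{\iota_1}X_0(61)\to E$, where the second map has degree $2$. We have $g(X_0(61))=4$ and $E(\Q)[2]=0$, so $\iota_1$ is Galois by Proposition \ref{doublecover}. This is false, because its ramification indices above $\infty$ are $1$ and $3$.

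\emph{The levels $148$ and $172$.} Here $N=4M$ and $E(\Q)[2]=0$. As in \cite{DO}, we write the form as
$$2\left((x+z-2y)^2+(2x-y)^2+(2z-y)^2+x^2+z^2\right).$$
It follows that the vectors are $(1,1,0)$, $(0,1,1)$ and $(1,1,1)$. They are permuted, up to sign, by the group $S_3$ from the proof of Lemma \ref{aut}. The covering involution of $\iota_1:X\to X_0(2M)$ lies in this group and fixes $(1,1,0)$, while $w_4$ sends $(1,1,0)$ to $(0,1,1)$. So the stabilizer has order $2$, and the action is transitive.

We may therefore assume that $\pi$ is given by $(1,1,0)$. The involution $w_2$ of $X_0(2M)$ exchanges the two degeneracy maps to $X_0(M)$. Hence $\pi$ factors as
$$X\xrightarrow{\ q\ }Y=X_0(2M)/w_2\longrightarrow E,\qquad\deg q=4.$$
The curves $X_0(74)$ and $X_0(86)$ have genus $8$ and $10$, and $w_2$ has two fixed points on each. For $N=172$ this gives $g(Y)=5$, contrary to Proposition \ref{doublecover}. For $N=148$ it gives $g(Y)=4$, so $q$ is Galois. However, $\iota_1:X_0(148)\to X_0(74)$ is unramified above $\infty$ and ramified above $w_2(\infty)$. These two cusps form one fibre of $X_0(74)\to Y$, so $q$ has unequal ramification indices in a fibre. This contradiction completes the proof.
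\end{proof}

\end{document}
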